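\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\assert}[1]{\par\smallskip\noindent{\slshape #1}\par\smallskip\noindent\ignorespaces}

\title{The possible size in time of the bounded mean oscillation\\ of solutions of the Schr\"odinger and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery-Smith showed that for the Schr\"odinger equation on $\R^2$ and the wave equation on $\R^3$, with $L_2$ data, the $\BMO$ norm of the solution need not be square integrable in time. We show that for generic data the solution fails to be in $\BMO$ on every ball, at every nonzero time. For smoother data we determine exactly which functions of time can be lower bounds for this norm. We also find the sharp growth in Tao's bilinear counterexample. The constructions are deterministic.
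\end{abstract}

\section{Introduction}

Let $u$ solve the wave equation on $\R^3$ or the Schr\"odinger equation on $\R^2$:
\[ \partial_t^2u=\Delta u \qquad\text{or}\qquad i\partial_tu+\Delta u=0 .\]
With $|D|=\sqrt{-\Delta}$, the propagators that concern us are
\[ B_t=\frac{\sin(t|D|)}{|D|},\quad W_t=\frac{e^{-it|D|}}{|D|}\quad\text{on }L_2(\R^3),
\qquad A_t=e^{it\Delta}\quad\text{on }L_2(\R^2). \]
Note that $B_t=\frac i2(W_t-W_{-t})$. The letter $U$ stands for any of the three. We put $\kappa=2$ if $U=A$, and $\kappa=1$ otherwise. The starting point is a weak form of the endpoint Strichartz inequality.

\assert{$(S_U)$: for all $f\in L_2$ we have $\int_{\R}\|U_tf\|_{\BMO}^2\,dt\le c\,\|f\|_2^2$.}
The endpoint inequalities in higher dimensions are true [Ke]. For the wave equation on $\R^3$, Klainerman and Machedon [Kl] disproved the $L_\infty$ version, and Montgomery-Smith [Mo] used Brownian motion to disprove $(S_A)$ and $(S_B)$. Tao [Ta] showed that a bilinear version also fails. He recorded that for frequency localized data the loss on a time interval of length $T$ is at most $(\log T)^{1/2}$, and the Brownian example attains this. Counterexamples in $L_\infty$ for other dimensions and dispersion relations are given in [Gu] and [Ch].

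These results bound an integral in time from below. We shall find how large $\|U_tf\|_{\BMO}$ can be at all times simultaneously, for data of any prescribed smoothness. Throughout, $w:[0,\infty)\to[1,\infty)$ is nondecreasing, $w=1$ on $[0,1]$, and $w(2r)\le Cw(r)$. The space $H_w$ has norm given by
\[ \|f\|_w^2=\int w(|\xi|)\,|\hat f(\xi)|^2\,d\xi .\]
Thus $w=1$ gives $L_2$, and $w(r)=\max(1,r)^{2s}$ gives the Sobolev space $H^s$. For a ball $Q$, let $\|v\|_{\BMO(Q)}$ be the supremum of the mean oscillations of $v$ over balls contained in $Q$. Consider two opposite assertions.

\assert{$(N_{U,w})$: for all $f$ in a dense $G_\delta$ subset of $H_w$, we have $U_tf\notin\BMO(Q)$ for every ball $Q$ and every $t\in\R$ (every $t\ne0$ if $U=B$).}
\assert{$(L_{U,w})$: for all $f\in H_w$ we have $\displaystyle\int_{\R}\|U_tf\|_{\BMO}^2\,\frac{dt}{\log(2+|t|)}\le c\,\|f\|_w^2$.}
We prove that \emph{$(N_{U,w})$ holds if $\liminf_{r\to\infty}w(r)/\log r=0$, and $(L_{U,w})$ holds otherwise}. In particular, for generic $f\in L_2$ the integrand in $(S_U)$ is infinite at every $t\neq0$.

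The complete answer is expressed through the dyadic intervals $I=[m2^k,(m+1)2^k)$, $m,k\in\Z$. Put $w_I=w(|I|^{-1/\kappa})$, and for $j\ge0$ let $\D_j$ be the class of those $I$ with $2^j\le w_I<2^{j+1}$. For a family $h=(h_I)$ of nonnegative numbers write
\[ h^{(j)}(t)=\sum_{I\in\D_j,\ I\ni t}h_I ,\qquad E(h)=\sum_I w_I\,|I|\,h_I^2 .\]

\assert{$(P_{U,w})$: for every function $a:\R\to[0,\infty]$ (vanishing for $t<1$ if $U=B$),
\[ \inf\bigl\{\|f\|_w^2:\ \|U_tf\|_{\BMO}\ge a(t)\text{ for all }t\bigr\}
\ \approx\ \inf\bigl\{E(h):\ \sup_jh^{(j)}(t)\ge a(t)\text{ for all }t\bigr\},\]
with constants depending only on $w$.}
Here $\inf\emptyset=\infty$. Some restriction is needed for $B$, since $B_0=0$ and $B_{-t}=-B_t$. Our main result is that \emph{$(P_{U,w})$ holds for every unbounded $w$}. For bounded $w$ the question is already settled by $(N_{U,w})$. Two consequences are the following.

\assert{$(D_{U,w})$: let $a:[1,\infty)\to[0,\infty)$ be nonincreasing. There is $f\in H_w$ with $\|U_tf\|_{\BMO}\ge a(t)$ for all $t\ge1$ if and only if $\int_1^\infty a(t)^2\,dt/\log(2+t)<\infty$. In that case $\hat f$ may be taken to have compact support.}
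\assert{$(Z_{U,s})$: let $Z\subset\R$ (with $Z\subset[1,\infty)$ if $U=B$). There is $f\in H^s$ with $U_tf\notin\BMO$ for all $t\in Z$ if and only if $Z$ has zero Hausdorff measure of dimension $1-2s/\kappa$.}
The first holds whenever $\liminf w(r)/\log r>0$, and the second whenever $0<s<\kappa/2$. For instance, the $\BMO$ norm of a smooth solution can exceed $t^{-1/2}(\log\log t)^{-\beta}$ for all large $t$ exactly when $\beta>1/2$. Finally, we show that Tao's bilinear Schr\"odinger inequality fails by a full factor $\log T$, which is the most possible. His reduction to the linear case accounts for $(\log T)^{1/2}$.

The idea of following the solution along a path whose increments are of size $|t-s|^{1/2}$ is from [Mo]. That paper also contains a deterministic argument of Carbery and Hofmann, which is developed in [Ch]; lacunary curves are used for a related problem in [Wa]. We build the solution directly from wave packets, placed along a path which separates neighbouring time intervals at every scale. The path uses the colouring device of Assouad's embedding theorem [As]. The upper bounds use the equilibrium potential on a tree (see [Ar]) and Maz'ya's truncation method [Ma]. Strichartz inequalities on fractal sets of times, closely related to the ``only if'' half of $(Z_{U,s})$, are proved in [Le].

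We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, and call the support of $\hat f$ the spectrum of $f$. The letter $N$ denotes a power of two. Let $P_k$, $k\in\Z$, be smooth Littlewood--Paley projections. Fix a Schwartz function $\phi$ on $\R^d$ whose convolution multiplier is $1$ for $1\le|\xi|\le2$ and vanishes unless $1/2<|\xi|<4$, and put $\phi_N=N^d\phi(N\cdot)$. For $v\in L_2$ or $v\in L_6$ we use the standard inequalities
\begin{equation}\label{bmo}
\|\phi_N*v\|_\infty\lesssim\|v\|_{\BMO}\lesssim\Bigl(\sum_k\|P_kv\|_\infty^2\Bigr)^{1/2}.
\end{equation}
They follow from the duality of $\BMO$ with the Hardy space and the square function description of the latter; see [Se].

\section{Solutions of the Schr\"odinger equation}

In this section $U=A$. Apart from the last theorem, the results depend only on three facts. We state these facts, and argue from them, in terms of $U$ and $\kappa$, so that the same proofs will serve for the wave equation.

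\assert{$(F_1)$: if $\tilde P_k$ has multiplier $\varphi(2^{-k}\xi)$ for a fixed $\varphi\in C_0^\infty(\R^d\setminus\{0\})$, then the kernel of $\tilde P_kU_t(\tilde P_kU_s)^*$ is bounded by $C(2^{-\kappa k}+|t-s|)^{-1}$.}
\assert{$(F_2)$: if $N\ge1$, $h_I=0$ for $|I|<N^{-\kappa}$, and $\sum|I|h_I^2<\infty$, then there is $f$ with spectrum in $N\le|\xi|\le2N$ such that $\|f\|_2^2\lesssim\sum|I|h_I^2$ and $\|U_tf\|_\infty\ge\sum_{I\ni t}h_I$ for all $t$.}
\assert{$(F_3)$: given $x_0$, $t_0$ and $r>0$, for all large $N$ there is $f$ with spectrum in $N\le|\xi|\le2N$ such that $\|f\|_2^2\le C_r\log N$ and $\sup_{|x-x_0|<r/2}|U_tf(x)|\ge\log N$ whenever $|t-t_0|\le r/4$.}
The first is the usual dispersive estimate. With $s=t$ it gives $\|P_kU_tf\|_\infty\lesssim2^{\kappa k/2}\|P_kf\|_2$. The other two require a construction.

Let $\Gamma=\{\eta\in\R^2:|\eta_1|\le\eta_2,\ |\eta|\le1/10\}$. Fix a smooth $\psi\ge0$ with integral $1$, supported in $\Gamma\cap\{|\eta|>1/20\}$, and put
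\[ \Phi(t,y)=\int e^{i(y\eta_1-t|\eta|^2)}\psi(\eta)\,d\eta .\]
Then $\Re\Phi\ge0.9$ on $[-1,1]^2$. Moreover $\Phi$ is a Schwartz function of $(t,y)$, because $\eta\mapsto(\eta_1,|\eta|^2)$ is a diffeomorphism of the half plane $\eta_2>0$ onto its image. Fix a positive integer $M$ with
\[ |\Phi(t,y)|\le\tfrac M{100}(1+|t|+|y|)^{-4},\]
and then an odd integer $R\ge(8M^2+1)^2$. Thus $4M^2\sum_{i\ge1}R^{-i/2}\le1/2$.

For $n\ge0$, the \emph{intervals of level $n$} are $J_{n,m}=[(m-\frac12)R^n,(m+\frac12)R^n)$, $m\in\Z$. As $R$ is odd, each is a union of consecutive intervals of any lower level. Define $m_n(t)$ by $t\in J_{n,m_n(t)}$. We call $p:\R\to\R$ \emph{scattered at level $n$} if
\begin{align*}
|p(s)-p(t)|&\le R^{n/2} &&\text{whenever } m_n(s)=m_n(t),\\
|p(s)-p(t)|&\ge MR^{n/2} &&\text{whenever } 0<|m_n(s)-m_n(t)|\le M .
\end{align*}
Let $c(m)\in\{0,\dots,M\}$ be the residue of $m$ modulo $M+1$. For a set $\Lambda$ of levels put
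\[ p_\Lambda(t)=4M\sum_{n\in\Lambda}c(m_n(t))\,R^{n/2}.\]
The sum is finite, since $m_n(t)=0$ for large $n$. If $\Lambda\subset[0,L)$, then $0\le p_\Lambda\le R^{L/2}/2$.

\begin{lemma}\label{path}
The function $p_\Lambda$ is scattered at each level $n\in\Lambda$, with the better bounds $R^{n/2}/2$ and $3MR^{n/2}$.
\end{lemma}

If $m_n(s)=m_n(t)$, only the levels below $n$ contribute to $p_\Lambda(s)-p_\Lambda(t)$, and they contribute at most $R^{n/2}/2$. Suppose that $0<|m_n(s)-m_n(t)|\le M$, and let $n'\ge n$ be the highest level in $\Lambda$ with $m_{n'}(s)\ne m_{n'}(t)$. These two indices also differ by at most $M$, so their residues differ. Level $n'$ therefore contributes at least $4MR^{n'/2}$, and the lower levels at most $R^{n'/2}/2$. \qed

\begin{lemma}\label{packet}
Let $p$ be scattered at each level in $\Lambda$. Let $b_{n,m}\ge0$ for $n\in\Lambda$, $m\in\Z$, with $\sum R^nb_{n,m}^2<\infty$. Then there is $g$ with spectrum in $R^{-(\min\Lambda)/2}\Gamma$ such that
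\[ \|g\|_2^2\lesssim\sum_{n,m}R^nb_{n,m}^2,\qquad
\Re A_tg(p(t),0)\ge\sum_{n\in\Lambda}b_{n,m_n(t)}\quad\text{for all }t .\]
\end{lemma}

Fix $n\in\Lambda$ and set $\beta_m=2\sum_lb_{n,l}(1+|m-l|)^{-2}$. Then
\[ \beta_m\ge2b_{n,m},\qquad \beta_{m+l}\le(1+|l|)^2\beta_m,\qquad \sum_m\beta_m^2\lesssim\sum_mb_{n,m}^2 .\]
With $p_m=p(mR^n)$, define
\[ \hat g_n(\eta)=R^n\psi(R^{n/2}\eta)\sum_m\beta_m\,e^{i(mR^n|\eta|^2-p_m\eta_1)} .\]
The analogue of $\Phi$ formed with $\psi^2$ is also a Schwartz function. Hence the terms with indices $m$ and $m'$ have inner product $O(R^n\beta_m\beta_{m'}(1+|m-m'|)^{-2})$, and Schur's test gives $\|g_n\|_2^2\lesssim R^n\sum_mb_{n,m}^2$. Also
\[ A_tg_n(p(t),0)=\sum_m\beta_m\,\Phi\bigl(R^{-n}t-m,\ R^{-n/2}(p(t)-p_m)\bigr).\]
Let $m_0=m_n(t)$. The term $m=m_0$ has real part at least $0.9\beta_{m_0}$. For $m=m_0+l$, $l\ne0$, the first argument of $\Phi$ has modulus at least $|l|-1/2$. If $|l|\le M$, the second has modulus at least $M$. So the moduli of these terms add up to at most
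\[ \beta_{m_0}\sum_{l\ne0}(1+|l|)^2\,\frac{M}{100}\Bigl(\frac{M+|l|}2\Bigr)^{-4}\le0.32\,\beta_{m_0}.\]
Thus $\Re A_tg_n(p(t),0)\ge b_{n,m_0}$. The $g_n$ have disjoint spectra in a bounded set, so $g=\sum g_n$ converges in $L_2$, and $\sum A_tg_n$ converges uniformly. \qed

\medskip
We record two special cases.

(a) Let $\Lambda$ consist of all levels, let $p=p_\Lambda$, and let $h_I=0$ for $|I|<1$. Take $b_{n,m}$ to be the sum of the $h_I$ over the dyadic $I$ that meet $J_{n,m}$ and satisfy $R^{n-1}<|I|\le R^n$. Each such sum has $O(1)$ terms, and each $I$ occurs at most twice. So $\|g\|_2^2\lesssim\sum|I|h_I^2$ and $\Re A_tg(p(t),0)\ge\sum_{I\ni t}h_I$.

(b) Let $\Lambda$ have $L$ elements, and let $J$ be an interval with $|J|\ge R^{\max\Lambda}$. Take $b_{n,m}=1$ if $J_{n,m}$ meets $J$, and $0$ otherwise. Then $\|g\|_2^2\lesssim L|J|$ and $\Re A_tg(p(t),0)\ge L$ for $t\in J$.

\medskip
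Now we verify $(F_2)$ and $(F_3)$. If $g$ has spectrum in $\Gamma$, then $f(x)=e^{3iNx_1/2}g(Nx)$ has spectrum in $N\le|\xi|\le2N$, and Galilean invariance gives
\begin{equation}\label{boost}
\|f\|_2^2=N^{-2}\|g\|_2^2,\qquad
\Bigl|A_tf\Bigl(\frac{y+3N^2t}N,0\Bigr)\Bigr|=|A_{N^2t}\,g(y,0)| .
\end{equation}
So $(F_2)$ follows from (a), applied after dilating the dyadic intervals by $N^2$.

For $(F_3)$, let $L=\lfloor\frac12\log_RN\rfloor$ and $p(t)=p_{[0,L)}(t)-3R^Lm_L(t)$. This is scattered at each level $n<L$. Indeed, if $m_L(s)=m_L(t)$ we use Lemma~\ref{path}, and otherwise $|p(s)-p(t)|\ge2R^L\ge MR^{n/2}$. Furthermore $|p(t)+3t|\le2R^L\le2N^{1/2}$ for all $t$. Apply (b) with $J=N^2[t_0-r/4,t_0+r/4]$, and then (\ref{boost}). We get $\|f\|_2^2\lesssim Lr$, and for $|t-t_0|\le r/4$ we get $|A_tf|\ge L$ at some point within $2N^{-1/2}$ of the origin. It remains to translate $f$ by $x_0$ and multiply it by $(\log N)/L$.

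\begin{theorem}\label{nowhere}
If $\liminf_{r\to\infty}w(r)/\log r=0$, then assertion $(N_{A,w})$ is true.
\end{theorem}

Let $Q$ be the ball with centre $x_0$ and radius $r$, let $J=[t_0-r/4,t_0+r/4]$, and let $K>0$. By Baire's theorem, applied with rational $x_0,t_0,r,K$, it is enough to show that
\[ O=\bigl\{f\in H_w:\ \inf_{t\in J}\|U_tf\|_{\BMO(Q)}>K\bigr\} \]
is open and dense. The map $(t,f)\mapsto U_tf$ is continuous into $L_1(Q)$. Hence $\|U_tf\|_{\BMO(Q)}$ is lower semicontinuous in $(t,f)$, and $O$ is open because $J$ is compact.

Suppose that $v$ has spectrum in $N\le|\xi|\le2N$, that $|x-x_0|<r/2$, and that $Nr\ge2$. Let $v_0$ be the mean of $v$ on the ball of radius $1/N$ about $x$. Then $v(x)=\int\phi_N(z)(v(x-z)-v_0)\,dz$. For $1/N\le\rho\le r/2$, the mean of $|v-v_0|$ on the ball of radius $\rho$ about $x$ is $O(\log(2N\rho)\|v\|_{\BMO(Q)})$. The decay of $\phi$ now gives
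\[ |v(x)|\lesssim\|v\|_{\BMO(Q)}+(Nr)^{-2}\|v\|_\infty .\]
Apply this to $v=U_tf$, with $f$ from $(F_3)$. Since $\|U_tf\|_\infty\lesssim N\|f\|_2$, we obtain $\|U_tf\|_{\BMO(Q)}\gtrsim\log N$ for $t\in J$ and $N$ large. Put $f_N=w(N)^{-1/4}(\log N)^{-3/4}f$. Then
\[ \|f_N\|_w^2\lesssim_r\Bigl(\frac{w(N)}{\log N}\Bigr)^{1/2},\qquad
\inf_{t\in J}\|U_tf_N\|_{\BMO(Q)}\gtrsim\Bigl(\frac{\log N}{w(N)}\Bigr)^{1/4}.\]
Along a suitable sequence of $N$, the first quantity tends to $0$ and the second to $\infty$. Functions $f_0$ with bounded spectrum are dense in $H_w$ and satisfy $\sup_t\|U_tf_0\|_\infty<\infty$. So $f_0+f_N$ eventually lies in $O$, and it tends to $f_0$. \qed

\medskip
We turn to the main result.

\begin{theorem}\label{profile}
If $w$ is unbounded, then assertion $(P_{A,w})$ is true.
\end{theorem}

Each nonempty $\D_j$ consists of all dyadic intervals of certain lengths, among which there is a least. If $i<j$, the intervals of $\D_i$ are longer than those of $\D_j$. When $E(h)<\infty$, each $h^{(j)}$ is bounded, by the Cauchy--Schwarz inequality.

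First let $E(h)<\infty$; we construct $f$. Let $N_j\ge1$ be the least power of $8$ such that $N_j^{-\kappa}\le|I|$ for all $I\in\D_j$. Then $w(2N_j)\lesssim w_I$ for $I\in\D_j$. For each $N$ occurring among the $N_j$, apply $(F_2)$ to the restriction of $h$ to the union of the classes $\D_j$ with $N_j=N$, and call the result $f_N$. The sum $f=\sum f_N$ satisfies $\|f\|_w^2\lesssim E(h)$ and $\phi_N*f=f_N$. By (\ref{bmo}),
\[ h^{(j)}(t)\le\|U_tf_{N_j}\|_\infty\lesssim\|U_tf\|_{\BMO}\qquad\text{for all }j\text{ and }t .\]
This proves one inequality. The other needs two lemmas.

\begin{lemma}\label{upper}
Let $\delta$ be a power of two, and let $\mathcal K$ be a set of integers $k$ with $2^{-\kappa k}\ge\delta$. For $f\in L_2$ there is a family $h$, vanishing for $|I|<\delta$, such that
\[ \sum_I|I|h_I^2\lesssim\sum_{k\in\mathcal K}\|P_kf\|_2^2,\qquad
\Bigl(\sum_{k\in\mathcal K}\|P_kU_tf\|_\infty^2\Bigr)^{1/2}\le\sum_{I\ni t}h_I\quad\text{for all }t .\]
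\end{lemma}

Write $F^2=\sum_{k\in\mathcal K}\|P_kf\|_2^2$, and let $a(t)$ be the left side of the second inequality. It is finite by $(F_1)$, and we may assume that it is not identically zero. Let $\mu=\sum_l\mu_l\delta_{t_l}$ be a positive measure with finite support. Choose points $x_{k,l}$ and scalars $c_{k,l}$ with $\sum_k|c_{k,l}|^2\le1$ so that
\[ a(t_l)\le2\Re\sum_{k\in\mathcal K}c_{k,l}\,P_kU_{t_l}f(x_{k,l}).\]
Write $P_k=\tilde P_kP_k$. By duality, $(F_1)$ and the Cauchy--Schwarz inequality,
\[ \int a\,d\mu\lesssim\sum_{k\in\mathcal K}\|P_kf\|_2
\Bigl(\sum_{l,l'}\frac{\mu_l\mu_{l'}|c_{k,l}c_{k,l'}|}{\delta+|t_l-t_{l'}|}\Bigr)^{1/2}
\le F\Bigl(\iint\frac{d\mu(s)\,d\mu(t)}{\delta+|t-s|}\Bigr)^{1/2}.\]
For $\rho$ a power of two, $(\mu\times\mu)\{|t-s|\le\rho\}\le3\sum_{|I|=\rho}\mu(I)^2$. Hence
\[ \int a\,d\mu\le CF\Bigl(\sum_{|I|\ge\delta}\frac{\mu(I)^2}{|I|}\Bigr)^{1/2}.\]

Consider the real Hilbert space of families $(y_I)_{|I|\ge\delta}$ with $\|y\|^2=\sum|I|y_I^2$. The families $y_I=\mu(I)/|I|$ with $\int a\,d\mu=1$ form a convex set, whose distance from the origin is at least $1/(CF)$. Let $z$ be the point of its closure nearest to the origin, and put $h=z/\|z\|^2$. Then $h\ge0$, $\|h\|\le CF$, and $\langle h,y\rangle\ge1$ for all $y$ in the set. When $a(t)>0$, the choice $\mu=\delta_t/a(t)$ gives $\sum_{I\ni t}h_I\ge a(t)$. \qed

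\medskip
The next lemma closes the gap between the two sides of (\ref{bmo}).

\begin{lemma}\label{trunc}
If $g=(g_I)$ is nonnegative and $E(g)<\infty$, there is $h$ with $E(h)\le32E(g)$ and
\[ S(t):=\Bigl(\sum_jg^{(j)}(t)^2\Bigr)^{1/2}\le\sup_jh^{(j)}(t)\quad\text{for all }t .\]
\end{lemma}

For $I\in\D_j$, let $s_I$ be the value on $I$ of $\sum_{i<j}(g^{(i)})^2$, which is constant there. Let $x_I$ be the sum of the $g_J$ over $J\in\D_j$ with $J\supsetneq I$. Put $\theta(x)=\min(1,(2x-1)_+)$. For $\tau>s_I$ define
\[ \gamma_I(\tau)=\theta\Bigl(\frac{x_I+g_I}{\sqrt{\tau-s_I}}\Bigr)-\theta\Bigl(\frac{x_I}{\sqrt{\tau-s_I}}\Bigr),\]
and let $\gamma_I(\tau)=0$ for $0<\tau\le s_I$.

Suppose that $S(t)^2>\tau$, and let $j$ be the first index with $\sum_{i\le j}g^{(i)}(t)^2\ge\tau$. For all $I\in\D_j$ containing $t$, the number $s_I$ has the same value $s<\tau$. The sum over these $I$ telescopes:
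\begin{equation}\label{tele}
\sum_{I\in\D_j,\ I\ni t}\gamma_I(\tau)=\theta\Bigl(\frac{g^{(j)}(t)}{\sqrt{\tau-s}}\Bigr)=1 .
\end{equation}
Next, substitute $\tau=s_I+\rho^2$ and use the Cauchy--Schwarz inequality:
\[ \int_0^\infty\gamma_I(\tau)^2\,d\tau
\le g_I\int_{x_I}^{x_I+g_I}\!\!\int_0^\infty\frac{\theta'(x/\rho)^2}{\rho^2}\,2\rho\,d\rho\,dx
=(8\log2)\,g_I^2\le6g_I^2 .\]
So $\int_0^\infty E(\gamma(\tau))\,d\tau\le6E(g)$. We can therefore choose $\tau_m\in[4^m,4^{m+1})$, $m\in\Z$, with $\sum_m4^mE(\gamma(\tau_m))\le2E(g)$. Put $h_I=\sup_m2^{m+2}\gamma_I(\tau_m)$, so that $E(h)\le32E(g)$. By (\ref{tele}), $\sup_jh^{(j)}(t)\ge2^{m+2}$ whenever $S(t)>2^{m+1}$. This gives the result. \qed

\medskip
We can now finish the proof of Theorem~\ref{profile}. Let $f\in H_w$. Apply Lemma~\ref{upper} to each nonempty set $\mathcal K_j=\{k:2^j\le w(2^k)<2^{j+1}\}$, with $\delta=2^{-\kappa\max\mathcal K_j}$. This gives families $h_j=(h_{j,I})$, supported in $\D_0\cup\dots\cup\D_j$, with
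\[ \sum_j2^j\sum_I|I|h_{j,I}^2\lesssim\|f\|_w^2 .\]
For $I\in\D_i$ put $g_I=(\sum_{j\ge i}2^{j-i}h_{j,I}^2)^{1/2}$, so that $E(g)\lesssim\|f\|_w^2$. By (\ref{bmo}) and the inequalities of Cauchy--Schwarz and Minkowski,
\[ \|U_tf\|_{\BMO}^2\lesssim\sum_j\Bigl(\sum_{i\le j}h_j^{(i)}(t)\Bigr)^2
\le2\sum_i\sum_{j\ge i}2^{j-i}h_j^{(i)}(t)^2\le2\sum_ig^{(i)}(t)^2 .\]
Lemma~\ref{trunc} now supplies $h$ with
\begin{equation}\label{major}
E(h)\lesssim\|f\|_w^2,\qquad \|U_tf\|_{\BMO}\le\sup_jh^{(j)}(t)\quad\text{for all }t,
\end{equation}
which is the remaining inequality. \qed

\begin{corollary}\label{cor}
If $\liminf_{r\to\infty}w(r)/\log r>0$, then $(L_{A,w})$ and $(D_{A,w})$ are true. If $0<s<\kappa/2$, then $(Z_{A,s})$ is true.
\end{corollary}

For $(L_{A,w})$, take $h$ as in (\ref{major}). Since $\log(1/|I|)\lesssim w_I$, the number of $I\in\D_j$ with $t\in I$ and $|I|\le2+|t|$ is $O(2^j\log(2+|t|))$. Any longer dyadic interval containing $t$ has $0$ as an endpoint. Let $G(t)$ be the sum of the $h_I$ over all $I\ni t$ with $|I|\ge1$ that have $0$ as an endpoint. Then
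\[ \frac{\|U_tf\|_{\BMO}^2}{\log(2+|t|)}\lesssim\sum_{I\ni t}w_Ih_I^2+G(t)^2 .\]
The first term has integral $E(h)$. Also $\|G\|_2^2\lesssim E(h)$, by Schur's test for the matrix $2^{-|k-k'|/2}$.

The necessity in $(D_{A,w})$ follows. For the sufficiency, put $h_I=a(2^k)/(k+1)$ when $I\subset[2^k,2^{k+1})$, $|I|\ge1$, $k\ge0$, and put $h_I=0$ otherwise. Then $h^{(0)}\ge a$ on $[1,\infty)$, and
\[ E(h)=\sum_{k\ge0}\frac{2^ka(2^k)^2}{k+1}<\infty .\]
Only the class $\D_0$ is used, so the function $f$ constructed in Theorem~\ref{profile} has bounded spectrum.

For $(Z_{A,s})$, put $\alpha=1-2s/\kappa$, so that $w_I|I|=|I|^\alpha$ for $|I|\le1$. For $j\ge1$, each $h^{(j)}(t)$ is a sum of $O(1)$ terms. Suppose that $E(h)<\infty$ and $\sup_jh^{(j)}=\infty$ on $Z$. Then each point of $Z$ lies in infinitely many $I$ with $|I|<1$ and $h_I\ge1$. These intervals satisfy $\sum|I|^\alpha<\infty$, so $Z$ has zero $\alpha$-dimensional measure. Conversely, if $Z$ has zero measure, choose for each $n\ge1$ a dyadic cover of $Z$ with $\sum|I|^\alpha\le8^{-n}$. Let $h_I$ be the largest $2^n$ such that $I$ is in the $n$th cover, or $0$ if there is none. Then $E(h)\le\sum2^{-n}$ and $\sup_jh^{(j)}=\infty$ on $Z$. In both directions, apply Theorem~\ref{profile} with $a=\infty$ on $Z$ and $a=0$ elsewhere. \qed

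\medskip
For the bilinear problem we let one path follow two different velocities, in two different ranges of scales.

\begin{theorem}\label{bilinear}
Let $P$ and $P'$ be Fourier multipliers on $\R^2$ with nonzero $C_0^\infty$ symbols. For all large $T$ there are $f,f'$ of norm one in $L_2$ such that
\[ \|(A_tPf)(A_tP'f')\|_\infty\gtrsim\frac{\log T}{T}\qquad\text{for all }0\le t\le T .\]
Consequently the best constant in
\[ \int_0^T\|(A_tPf)(A_tP'f')\|_\infty\,dt\le C(T)\,\|f\|_2\|f'\|_2 \]
is comparable to $\log T$. The implied constants depend on $P$ and $P'$.
\end{theorem}

The upper bound follows from the Cauchy--Schwarz inequality and the estimate
\[ \int_0^T\|A_tPf\|_\infty^2\,dt\lesssim\log(2+T)\,\|f\|_2^2 \]
of [Ta, Proposition~1.2]. For the lower bound, a Galilean transformation and a rotation let us assume that the symbol of $P$ is nonzero at $0$, and that of $P'$ at $(\nu/2,0)$, for some $\nu>0$. Put $L=\lfloor\frac16\log_RT\rfloor$, $\Lambda=[L,2L)$, $\Lambda'=[5L,6L)$, and
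\[ q(t)=p_\Lambda(t)+\nu R^{2L}m_{2L}(t)+p_{\Lambda'}(t).\]

Since $q(t)-\nu t=p_{\Lambda'}(t)+O(R^{2L})$, Lemma~\ref{path} shows that $q(t)-\nu t$ is scattered at each level in $\Lambda'$ when $L$ is large. We claim that $q$ is scattered at each level in $\Lambda$. If $m_{2L}(s)=m_{2L}(t)$, then $q(s)-q(t)=p_\Lambda(s)-p_\Lambda(t)$, and Lemma~\ref{path} applies. If $0<|m_{2L}(s)-m_{2L}(t)|\le M$, the first term of $q$ changes by at most $R^L$, the second by between $\nu R^{2L}$ and $M\nu R^{2L}$, and the third either by $0$ or by at least $3MR^{5L/2}$. So $|q(s)-q(t)|\ge MR^L$ for large $L$, proving the claim.

By (b), there are $g,g'$ with spectra in $|\eta|\le R^{-L/2}$ and $\|g\|_2^2,\|g'\|_2^2\lesssim LT$, such that
\[ |A_tg(q(t),0)|\ge L,\qquad |A_tg'(q(t)-\nu t,0)|\ge L\qquad(0\le t\le T).\]
For large $L$ we can solve $Pf=g$ and $P'f'=e^{i\nu x_1/2}g'$ with $\|f\|_2^2,\|f'\|_2^2\lesssim LT$. The product of the two solutions has modulus at least $L^2$ at $(q(t),0)$. Normalizing $f$ and $f'$ finishes the proof. \qed

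\section{Solutions of the wave equation}

In this section $\kappa=1$.

\begin{theorem}\label{wave}
Theorems~\ref{nowhere} and~\ref{profile} and Corollary~\ref{cor} remain true when $A$ is replaced by $W$ or by $B$.
\end{theorem}

The Schr\"odinger solutions above were evaluated only on the line $x_2=0$. Their values there can be reproduced exactly on a null plane of the wave equation.

\begin{lemma}\label{transfer}
Let $g\in L_2(\R^2)$ have spectrum in $\Gamma$, and let $N\ge1$. There is $f\in L_2(\R^3)$, with spectrum in $N\le|\xi|\le2N$ and $\|f\|_2^2\approx N^{-1}\|g\|_2^2$, such that for all $y$ and $t$
\[ W_tf(y/N,0,t)=A_{Nt}\,g(y,0),\qquad |t|\,|W_{-t}f(y/N,0,t)|\lesssim N^{-1/2}\|f\|_2 .\]
\end{lemma}

Replacing $f(x)$ by $Nf(Nx)$ reduces the lemma to the case $N=1$. For $\eta\in\Gamma\setminus\{0\}$ and $2\le\lambda\le3$ put
\[ \xi=\Bigl(\eta_1,\ \sqrt{\lambda|\eta|^2-\eta_1^2},\ \frac{\lambda-|\eta|^2}2\Bigr).\]
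Then $|\xi|-\xi_3=|\eta|^2$ and $|\xi|+\xi_3=\lambda$. So the map $(\eta,\lambda)\mapsto\xi$ is injective, and $1\le|\xi|\le2$. Its Jacobian is $|\xi|\eta_2/\xi_2$, which is comparable to $1$ because $\xi_2\approx|\eta|\approx\eta_2$. Fix $\chi\in C_0^\infty(2,3)$ with integral $1$. Define $\hat f(\xi)=\hat g(\eta)\chi(\lambda)\xi_2/\eta_2$ on the image of the map, and $\hat f=0$ elsewhere. Then $\|f\|_2\approx\|g\|_2$, and
\[ |\xi|^{-1}\hat f(\xi)\,d\xi=\hat g(\eta)\chi(\lambda)\,d\eta\,d\lambda .\]
Consequently
\begin{align*}
W_tf(y,0,t)&=\iint e^{i(y\eta_1-t|\eta|^2)}\hat g(\eta)\chi(\lambda)\,d\eta\,d\lambda=A_tg(y,0),\\
W_{-t}f(y,0,t)&=\iint e^{i(y\eta_1+t\lambda)}\hat g(\eta)\chi(\lambda)\,d\eta\,d\lambda
=g(y,0)\int e^{it\lambda}\chi(\lambda)\,d\lambda .
\end{align*}
The last expression is $O(\|g\|_2/|t|)$. \qed

\medskip
We prove Theorem~\ref{wave} first for $W$, by checking the three facts. Fact $(F_1)$ is the usual dispersive estimate for the wave equation on $\R^3$: the kernel in question is $O(2^k(1+2^k|t-s|)^{-1})$. Fact $(F_2)$ follows from (a), with the intervals dilated by $N$, and Lemma~\ref{transfer}.

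For $(F_3)$, let $L=\lfloor\frac12\log_RN\rfloor$ and $p=p_{[0,L)}$. Apply (b) with $J=N[t_0-r/4,t_0+r/4]$, and then Lemma~\ref{transfer}. We get $\|f\|_2^2\lesssim Lr$, and
\[ |W_tf(p(Nt)/N,0,t)|\ge L\qquad\text{for }|t-t_0|\le r/4 .\]
For large $N$ these points lie within $r/2$ of $(0,0,t_0)$. Translate $f$ and multiply it by $(\log N)/L$, as before. Finally, $(t,f)\mapsto W_tf$ is continuous into $L_6$ by Sobolev's inequality. So the proofs of Theorems~\ref{nowhere} and~\ref{profile} and Corollary~\ref{cor} apply to $W$.

Now consider $B_t=\frac i2(W_t-W_{-t})$. Since $W_{-t}f=\overline{W_t\bar f}$, we obtain (\ref{major}) for $B$ by adding the families that belong to $f$ and $\bar f$. The bounds $\|P_kB_tf\|_\infty\lesssim2^{k/2}\|P_kf\|_2$ follow from those for $W$.

At the points used for $(F_3)$, the second estimate of Lemma~\ref{transfer} shows that $W_{-t}f$ tends to $0$ as $N\to\infty$, uniformly on $|t-t_0|\le r/4$, provided that $|t_0|>r/4$. So $(F_3)$ holds for $B$ under this proviso. Such intervals, with $r$ arbitrarily small, cover all $t\ne0$. The proof of Theorem~\ref{nowhere} therefore gives $(N_{B,w})$.

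It remains to obtain the lower bound in $(P_{B,w})$. Given $h$ with $E(h)<\infty$, let $f=\sum f_N$ be the function constructed for $W$ in Theorem~\ref{profile}. By Lemma~\ref{transfer},
\[ h^{(j)}(t)\le2\|B_tf_{N_j}\|_\infty+CE(h)^{1/2}t^{-1}\qquad(t\ge1).\]
To absorb the last term, fix a nonzero $f_*$ with $\hat f_*(\xi)=\sigma(|\xi|)$, where $0\le\sigma\in C_0^\infty(1/8,1/4)$. For $|x|=t\ge1$, polar coordinates give
\[ B_tf_*(x)=\frac{4\pi}t\int\sin^2(t\rho)\,\sigma(\rho)\,d\rho\gtrsim\frac1t .\]
Put $\tilde f=f+E(h)^{1/2}f_*$. Then $\|\tilde f\|_w^2\lesssim E(h)$. Also $\phi_{N_j}*\tilde f=f_{N_j}$ and $\phi_{1/8}*\tilde f=E(h)^{1/2}f_*$. Hence (\ref{bmo}) gives
\[ \sup_jh^{(j)}(t)\lesssim\|B_t\tilde f\|_{\BMO}\qquad\text{for all }t\ge1 .\]
This proves $(P_{B,w})$. The proof of Corollary~\ref{cor} used only (\ref{major}) and this construction, so it applies to $B$ as well. \qed

\section{References}

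\begin{description}
\item[Ar] N.~Arcozzi, R.~Rochberg, E.~Sawyer and B.D.~Wick, Potential theory on trees, graphs and Ahlfors-regular metric spaces, arXiv:1010.4788.
\item[As] P.~Assouad, Plongements lipschitziens dans $\R^n$, \textsl{Bull.\ Soc.\ Math.\ France}, \textbf{111} (1983), 429--448.
\item[Ch] J.~Chen, Y.~Gong and Y.~Zhang, Strichartz estimates to fractional Schr\"odinger equations, arXiv:2608.27846.
\item[Gu] Z.~Guo, J.~Li, K.~Nakanishi and L.~Yan, On the boundary Strichartz estimates for wave and Schr\"odinger equations, \textsl{J.\ Differential Equations}, \textbf{265} (2018), 5656--5675.
\item[Ke] M.~Keel and T.~Tao, Endpoint Strichartz estimates, \textsl{Amer.\ J.\ Math.}, \textbf{120} (1998), 955--980.
\item[Kl] S.~Klainerman and M.~Machedon, Space-time estimates for null forms and the local existence theorem, \textsl{Comm.\ Pure Appl.\ Math.}, \textbf{46} (1993), 1221--1268.
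\item[Le] J.B.~Lee, S.~Lee and L.~Roncal, Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time, arXiv:2508.16102.
\item[Ma] V.~Maz'ya, \textsl{Sobolev Spaces}, 2nd ed., Springer, 2011.
\item[Mo] S.J.~Montgomery-Smith, Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations, \textsl{Duke Math.\ J.}, \textbf{91} (1998), 393--408.
\item[Se] E.M.~Stein, \textsl{Harmonic Analysis}, Princeton University Press, 1993.
\item[Ta] T.~Tao, A counterexample to an endpoint bilinear Strichartz inequality, \textsl{Electron.\ J.\ Differential Equations}, (2006), No.~151, 1--6.
\item[Wa] X.~Wang and C.~Zhang, Endpoint eigenfunction restriction estimates in codimension two, arXiv:2609.18290.
\end{description}

\end{document}
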